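# DIBI frames from a single monoid

Claude

*Autonomous unpublished manuscript*

**Abstract.** Gu, Bao, Hsu, Silva and Zanasi proved that the input-preserving kernels of any Markov category form a frame for the bunched logic DIBI. We give a short, self-contained proof. We let kernels act on one another, as in Cayley's theorem. This embeds them in a monoid in which parallel and sequential composition are both the product, and the subkernel relation is the prefix relation. Each frame condition then takes a few lines at most. The proof works in every copy-delete category.

## 1. Previous results and what is new

Bao, Docherty, Hsu and Silva [1] introduced DIBI, a logic for conditional independence. They constructed two models, one from discrete probability distributions and one from relations.

Gu, Bao, Hsu, Silva and Zanasi [2] proved the general theorem: the input-preserving kernels of any Markov category form a DIBI frame. The abstract of their published version states the result for copy-delete categories, so we claim no novelty for that generality. Theirs is the only proof of the general theorem known to us. Our references to it are to the arXiv version of January 2024 (Section 4 and Appendix B).

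That proof checks the frame conditions directly on string diagrams. It uses separate diagrammatic arguments for transitivity of the subkernel relation, associativity, unit coherence, up-closure and reverse exchange. Down-closure is proved by a further diagram, or alternatively from the other conditions. Definedness is checked by separate set calculations, which take fifteen steps for associativity alone.

**What is new** is a representation of the whole frame in one monoid (Proposition 3), and the proof that results from it.

- Apart from showing that kernels are closed under the operations, we need one calculation with copying, the single line (6).
- One rule, Lemma 2(a), decides definedness of the parallel compositions in associativity, down-closure and reverse exchange.
- Transitivity, the associativity equation and unit coherence become facts true in every monoid. Down-closure and reverse exchange amount to swapping commuting factors.

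We use no result of [1] or [2]. The only background is the coherence theorem for symmetric monoidal categories, which also underlies string diagrams.

**Credit for ideas.** The action is a partial version of Cayley's regular representation. Modelling parallel execution by commuting sequential steps is the idea behind Bernstein's conditions [3] and Mazurkiewicz traces [4]; see [5] for traces in monoidal categories. As we recall, the appendix of [1] also converts a parallel composition into a sequential one for its concrete models, in the manner of (6).

## 2. The theorem

### Frames

A *DIBI frame* is a tuple $(A,\sqsubseteq,\oplus,\odot,E)$, where $\sqsubseteq$ is a preorder on $A$, $E\subseteq A$, and $\oplus,\odot$ are partial binary operations satisfying the conditions below. The symbol $\doteq$ means that if either side is defined, then both are defined and they are equal.

- **(F1)** $a\oplus b\doteq b\oplus a$.
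- **(F2)** $(a\oplus b)\oplus c\doteq a\oplus(b\oplus c)$.
- **(F3)** $(a\odot b)\odot c\doteq a\odot(b\odot c)$.
- **(F4)** For each $a$ there are $e_1,e_2,e_3\in E$ with $a=e_1\oplus a=e_2\odot a=a\odot e_3$.
- **(F5)** *Unit coherence.* For $e\in E$, we have $a\sqsubseteq a\oplus e$ and $a\sqsubseteq a\odot e$, each whenever its right side is defined.
- **(F6)** $E$ is upward closed.
- **(F7)** *Down-closure.* If $a\oplus b$ is defined, $a'\sqsubseteq a$ and $b'\sqsubseteq b$, then $a'\oplus b'$ is defined and $a'\oplus b'\sqsubseteq a\oplus b$.
- **(F8)** *Up-closure.* If $a\odot b\sqsubseteq c$, then $c=a'\odot b'$ for some $a'\sqsupseteq a$ and $b'\sqsupseteq b$.
- **(F9)** *Reverse exchange.* If $(a_1\odot a_2)\oplus(b_1\odot b_2)$ is defined, then $(a_1\oplus b_1)\odot(a_2\oplus b_2)$ is defined and equal to it.

These are the twelve conditions of [2], with the unit conditions grouped. Condition (F9) is the implication proved in [2], and it corresponds to the reverse exchange rule of [1]. Figure 2 of [2] prints it with $\doteq$. Section 4 shows that this literal two-way reading is false, and determines exactly when the converse holds.

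### Categorical notation

Let $\mathbb C$ be a *copy-delete category*, taken to be strict as in [2]. This is a symmetric monoidal category in which each object $A$ carries a commutative comonoid
$$\Delta_A:A\to A\otimes A,\qquad \varepsilon_A:A\to I,$$
and a tensor product is copied and deleted factor by factor. A *Markov category* is one in which $\varepsilon$ is natural; we never need this. We write $u;v$ for "first $u$, then $v$".

Fix a countably infinite, linearly ordered set of variables, and an object $\theta(x)$ for each variable $x$. A finite set $X$ of variables also denotes the ordered product $\bigotimes_{x\in X}\theta(x)$. A morphism $X\to Y$ carries the sets $X,Y$ as part of its data.

For disjoint $X,Z$ we identify $X\otimes Z$ with $X\cup Z$ by the permutation that matches variable names. These permutations are the rewirings of [2]. We may suppress them because symmetries are natural, and because two composites of symmetries inducing the same permutation are equal (the coherence theorem [6, Chapter XI]).

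For $X\subseteq S$, the projection $\pi_X:S\to X$ deletes the variables outside $X$. We omit the subscript when it is clear. For morphisms $u_i:S\to A_i$ with pairwise disjoint sets $A_i$, the morphism
$$\langle u_1,\dots,u_k\rangle:S\to A_1\cup\dots\cup A_k$$
makes $k$ copies of $S$ and applies $u_i$ to the $i$th. By coassociativity and cocommutativity, the entries can be regrouped and permuted.

### Kernels

A *kernel* is a morphism $f:X\to Y$, with $X\subseteq Y$, of the form
$$f=\langle 1_X,f'\rangle,\qquad f':X\to Y\setminus X.$$
The counit law gives $f'=f;\pi_{Y\setminus X}$, so $f$ determines $f'$. Write $\operatorname{dom}f=X$, $\operatorname{cod}f=Y$ and $\operatorname{new}f=Y\setminus X$. Let $K$ be the set of kernels.

**Sequential composition.** The composite $f\odot g=f;g$ is defined when $\operatorname{cod}f=\operatorname{dom}g$.

**Parallel composition.** The composite $f\oplus g$ is defined when $\operatorname{dom}f\cap\operatorname{dom}g=\operatorname{cod}f\cap\operatorname{cod}g$. We write this condition as $f\perp g$. It says that every variable common to the two codomains lies in both domains. Thus
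$$f\perp g\iff \operatorname{new}f\cap\operatorname{cod}g=\varnothing=\operatorname{new}g\cap\operatorname{cod}f.\tag{1}$$
In this case $D=\operatorname{dom}f\cup\operatorname{dom}g$, $\operatorname{new}f$ and $\operatorname{new}g$ are pairwise disjoint, and
$$f\oplus g=\langle 1_D,\ \pi;f',\ \pi;g'\rangle.\tag{2}$$
Cancelling the deleted copies by the counit law gives the diagram used as the definition in [2].

**Subkernels.** Say that $f$ *fits* a finite set $S$ if $\operatorname{dom}f\subseteq S$ and $S\cap\operatorname{new}f=\varnothing$. In that case $f$ can be padded with identity wires:
$$f_S=f\otimes 1_{S\setminus\operatorname{dom}f}\ :\ S\to S\cup\operatorname{new}f.$$
Define $f\sqsubseteq g$ to mean that $g=f_S;h$ for some such $S$ and some kernel $h$.

> **Theorem** (Gu, Bao, Hsu, Silva, Zanasi). For every $\mathbb C$ and $\theta$ as above, $(K,\sqsubseteq,\oplus,\odot,K)$ is a DIBI frame.

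## 3. The proof

Let $D\subseteq S$, and let $u_1,\dots,u_k$ have domain $D$ and codomains disjoint from $S$ and from each other. The counit law gives
$$\langle 1_D,u_1,\dots,u_k\rangle\otimes 1_{S\setminus D}=\langle 1_S,\ \pi;u_1,\dots,\ \pi;u_k\rangle,\tag{3}$$
since the right side deletes all but one copy of $S\setminus D$.

**Lemma 1.** Identities are kernels, and kernels are closed under padding, $\oplus$ and $\odot$. If $f$ fits $S$, then $f_S=f\oplus 1_S$.

*Proof.* We have $1_S=\langle 1_S,\varepsilon_S\rangle$. Grouping the last two entries of (2) shows that $f\oplus g$ is a kernel. If $f$ fits $S$, then $f\perp 1_S$ by (1), and
$$f\oplus 1_S=\langle 1_S,\ \pi;f',\ \varepsilon_S\rangle=\langle 1_S,\ \pi;f'\rangle=f_S$$
by (3).

For $f\odot g$, put $X=\operatorname{dom}f$, $N=\operatorname{new}f$ and $r=\langle\pi_N,g'\rangle$. The counit law and coassociativity give
$$g=\langle\pi_X,r\rangle=(\Delta_X\otimes 1_N);(1_X\otimes r),\qquad f;(\Delta_X\otimes 1_N)=\Delta_X;(1_X\otimes f).$$
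Hence $f;g=\langle 1_X,\ f;r\rangle$ is a kernel. ∎

In particular,
$$f\sqsubseteq g\ \Longrightarrow\ g=(f\oplus 1_S)\odot h\ \text{ for some } S \text{ and some } h\in K.\tag{4}$$

From now on, $\star$ stands for either $\oplus$ or $\odot$. The two operations obey the same rules.

**Lemma 2.** Suppose $f\star g$ is defined.

(a) $(f\star g)\perp h$ if and only if $f\perp h$ and $g\perp h$.

(b) $f\star g$ fits $S$ if and only if $f$ fits $S$ and $g$ fits $T=S\cup\operatorname{new}f$. In that case $(f\star g)_S=f_S;g_T$.

*Proof.* For both operations we have $\operatorname{cod}f\cap\operatorname{new}g=\varnothing$ and
$$\begin{aligned}\operatorname{new}(f\star g)&=\operatorname{new}f\cup\operatorname{new}g,\\ \operatorname{cod}(f\star g)&=\operatorname{cod}f\cup\operatorname{cod}g,\\ \operatorname{dom}(f\star g)&=\operatorname{dom}f\cup(\operatorname{dom}g\setminus\operatorname{new}f).\end{aligned}\tag{5}$$
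For $\odot$ this holds because $\operatorname{dom}f\subseteq\operatorname{cod}f=\operatorname{dom}g\subseteq\operatorname{cod}g$. For $\oplus$ it holds because the three sets listed before (2) are pairwise disjoint.

Part (a) now follows from (1). Both conditions in (b) say that $\operatorname{dom}f\subseteq S$, that $\operatorname{dom}g\subseteq T$, and that $S$ is disjoint from $\operatorname{new}f\cup\operatorname{new}g$.

For $\odot$, the equation in (b) is functoriality of $-\otimes 1_{S\setminus\operatorname{dom}f}$. For $\oplus$, the kernel $g$ also fits $S$, and $g_T=g_S\otimes 1_{\operatorname{new}f}$. So (3) gives
$$f_S;g_T=\langle 1_S,\ \pi;f'\rangle;(g_S\otimes 1)=\langle g_S,\ \pi;f'\rangle=\langle 1_S,\ \pi;g',\ \pi;f'\rangle=(f\oplus g)_S.\tag{6}$$
∎

### The monoid

We write partial maps $K\rightharpoonup K$ to the right of their arguments and compose them from left to right. Let $M$ be the set of partial maps $m$ such that every defined value $pm$ has the form $p\odot h$, for a kernel $h$ that may depend on $p$. By Lemma 1, $M$ is a monoid under composition.

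Each kernel $f$ gives an element $[f]\in M$, which we think of as "run $f$ next":
$$p[f]=p;f_{\operatorname{cod}p},\qquad\text{defined when } f \text{ fits } \operatorname{cod}p.$$

**Proposition 3.**

(i) The map $f\mapsto[f]$ is injective.

(ii) $[f\star g]=[f][g]$ whenever $f\star g$ is defined.

(iii) $f\sqsubseteq g$ if and only if $[g]=[f]m$ for some $m\in M$.

*Proof.* (i) The least $S$ for which $1_S[f]$ is defined is $\operatorname{dom}f$, and the value there is $f$.

(ii) Apply Lemma 2(b) with $S=\operatorname{cod}p$. Since $p[f]$ has codomain $T$ when it is defined, $p[f\star g]$ and $p[f][g]$ are defined for the same $p$. Both then equal $p;f_S;g_T$.

(iii) If $f\sqsubseteq g$, then $[g]=[f][1_S][h]$ by (4) and (ii). Conversely, suppose $[g]=[f]m$. Evaluate at $1_S$ with $S=\operatorname{dom}g$. Then $f$ fits $S$, and $g=f_S\,m=f_S\odot h$ for some kernel $h$. ∎

### Proof of the Theorem

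Identify each kernel $a$ with $[a]\in M$. Both $a\oplus b$ and $a\odot b$, when defined, are now the product $ab$. The relation $a\sqsubseteq b$ says that $b\in aM$, so it is a preorder.

**(F1)** Formulas (1) and (2) are symmetric in the two kernels. As a consequence,
$$a\perp b\ \Longrightarrow\ ab=ba.\tag{7}$$

**(F2)** By Lemma 2(a), each side is defined exactly when $a\perp b$, $a\perp c$ and $b\perp c$. Both sides then equal $abc$.

**(F3)** This is associativity of composition in a category.

**(F4)** Take $1_\varnothing$, $1_{\operatorname{dom}a}$ and $1_{\operatorname{cod}a}$. For the first, note that $1_\varnothing\perp a$ and that $1_\varnothing$ is the identity of $M$.

**(F5)** We have $ae\in aM$.

**(F6)** We have $E=K$.

**(F7)** By (4) and Lemma 2(a), the relation $\perp$ passes to subkernels. So $a\perp b'$ and $a'\perp b'$. Write $a=a'm$ and $b=b'n$ with $m,n\in M$. By (7),
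$$a\oplus b=ab'n=b'an=b'a'mn=(a'\oplus b')\,mn.$$

**(F8)** By the definition of $\sqsubseteq$ and Lemma 2(b),
$$c=(a\odot b)_S;h=a_S;(b_T;h).$$
Take $a'=a_S$ and $b'=b_T;h$.

**(F9)** By Lemma 2(a), $a_i\perp b_j$ for all $i,j$. So $a_1\oplus b_1$ and $a_2\oplus b_2$ are defined. They compose sequentially, because $\operatorname{cod}a_1=\operatorname{dom}a_2$ and $\operatorname{cod}b_1=\operatorname{dom}b_2$. The required equation is
$$a_1a_2b_1b_2=a_1b_1a_2b_2,$$
which holds by (7). ∎

The corollary in [2] that this frame gives a DIBI *model* follows as well. The natural valuation makes the atom $S\triangleright[T]$ true at $f$ when some subkernel of $f$ has domain $S$ and codomain containing $T$. This property is upward closed because $\sqsubseteq$ is transitive.

## 4. Two complements

Neither is needed for the proof above.

### The converse of reverse exchange

For every $\mathbb C$ and $\theta$, condition (F9) fails if it is read with $\doteq$. Take $a_1=b_2=1_{\{x\}}$ and $a_2=b_1=1_\varnothing$. Then
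$$(a_1\oplus b_1)\odot(a_2\oplus b_2)=1_{\{x\}}$$
is defined, but $a_1\odot a_2$ is not.

A mismatch of this kind is the only obstruction. Suppose that $a_1\odot a_2$, $b_1\odot b_2$ and $(a_1\oplus b_1)\odot(a_2\oplus b_2)$ are defined. Then
$$\operatorname{dom}a_1\cap\operatorname{dom}b_1=\operatorname{cod}a_1\cap\operatorname{cod}b_1=\operatorname{dom}a_2\cap\operatorname{dom}b_2=\operatorname{cod}a_2\cap\operatorname{cod}b_2,$$
so $(a_1\odot a_2)\oplus(b_1\odot b_2)$ is defined. Thus reverse exchange holds with $\doteq$ whenever $a_1\odot a_2$ and $b_1\odot b_2$ exist.

### One principle behind the equations

The equations in (F1), (F2), (F3) and (F9) are instances of a single fact.

**Corollary 4.** Consider two expressions built with $\oplus$ and $\odot$ from the kernels $f_1,\dots,f_k$, each using every $f_i$ exactly once. If both are defined, they are equal, whatever their order, bracketing and choice of operations.

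*Proof.* In $M$, each expression is the product of its leaves from left to right.

Suppose $f_i$ lies to the left of $f_j$ in a defined expression. Then some subexpression $s\star t$ has $f_i$ in $s$ and $f_j$ in $t$. By (5),
$$\operatorname{cod}f_i\cap\operatorname{new}f_j\subseteq\operatorname{cod}s\cap\operatorname{new}t=\varnothing.$$
So if $f_i,f_j$ occur in opposite orders in the two expressions, then $f_i\perp f_j$ by (1), and they commute by (7).

One ordering can be turned into the other by adjacent swaps of such pairs. The two products are therefore equal in $M$, and the two kernels are equal by Proposition 3(i). ∎
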